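# Tight run times for the meta-theorem for distance neighborhood logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergougnoux, Dreier, and Jaffke introduced distance neighborhood logic with acyclicity and connectivity constraints (A&C DN) and gave one model checking algorithm for it that serves several width measures. We determine how the cost of this problem depends on the width $w$, the formula length $|\phi|$, and the radius $r$ and threshold $d$ of the neighborhood operators.

For clique-width we improve the run time from $2^{O(d(wr|\phi|)^2)}n^3$ to $(2wr)^{O(dw|\phi|)}n$, and we obtain the same bound for tree-width. For rank-width the exponent drops from $dw^4r^2|\phi|^2$ to $dw(w+\log r)|\phi|$. For mim-width the run time drops from $n^{O(dw|\phi|^2)}$ to $n^{O(dw|\phi|)}$. Size constraints contribute the same factor as before.

Slightly refined forms of these bounds are optimal in all four parameters simultaneously. For tree-width, clique-width and rank-width we derive this from $\mathsf{FPT}\ne\mathsf{W}[1]$ when $d$ is subexponential in $w$. For mim-width we assume that 3-SAT requires time exponential in the pathwidth.

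## 1 Introduction

Algorithmic meta-theorems turn a logical description of a graph problem into an algorithm on decompositions of small width. The classical ones, for $\mathsf{MSO}_2$ and tree-width [12] and for $\mathsf{MSO}_1$ and clique-width [13], run in linear time, but their dependence on the formula and the width is non-elementary. Bergougnoux, Dreier, and Jaffke [3] found a logic, A&C DN, that avoids this cost and remains tractable on decompositions of bounded mim-width.

For fixed formulas that only refer to distance one, their algorithm often has the same dependence on the width as the best problem-specific algorithms. In general, however, its run time is exponential in the square of the radius, the square of the formula length, and the fourth power of the rank-width. It is also cubic in the number of vertices. We show that none of these costs is necessary, and we find the correct dependence.

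### 1.1 Distance neighborhood logic

Let $N^r(v)$ be the set of vertices $u\neq v$ at distance at most $r$ from $v$, and let
$$N_d^r(U)=\{v : |N^r(v)\cap U|\ge d\}.$$
We call $r$ the *radius* and $d$ the *threshold* of this operator. *Terms* are built from set variables, vertex colors and $\emptyset$ by Boolean set operations and the operators $N_d^r$.

The logic DN extends existential $\mathsf{MSO}_1$, where only quantifier-free formulas may be negated. It adds equalities and inclusions between terms, and *size measurements* $|t|\le m$, $|t|=m$ and $|t|\ge m$. The logic A&C DN also has atoms $\mathsf{conn}(t)$ and $\mathsf{acy}(t)$, which say that $t$ induces a connected or an acyclic graph. The empty set counts as connected. Each number counts as one symbol in the length $|\phi|$.

For example, $\overline X\subseteq N_d^r(X)\wedge\mathsf{conn}(X)$ describes the connected sets that have at least $d$ members within distance $r$ of every other vertex.

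### 1.2 Results

We charge each operator separately. Logarithms are binary. Put
$$\gamma=\log\Big(2+\frac{w}{\log(d+1)}\Big),$$
so that $1\le\gamma\le\log(w+2)$. Table 1 defines the cost $\lambda(d,r)$ of $N_d^r$ at width $w$.

| | $r=1$ | $d=1,\ r\ge2$ | $d,r\ge 2$ |
|---|---|---|---|
| tree-width, clique-width | $w\log(d+1)$ | $w\log r$ | $dw(\gamma+\log r)$ |
| rank-width | $w^2+dw\gamma$ | $w^2+w\log r$ | $dw(w+\log r)$ |
| mim-width | $dw\log n$ | $w\log n$ | $dw\log n$ |

*Table 1: The cost $\lambda(d,r)$.*

If the occurrences of operators in $\phi$ are $N_{d_1}^{r_1},\dots,N_{d_t}^{r_t}$, let
$$\Lambda(\phi)=|\phi|\,\lambda(1,1)+\sum_{i=1}^t\lambda(d_i,r_i).$$

**Theorem 1.1.** *There is a deterministic algorithm that takes an A&C DN formula $\phi(X_1,\dots,X_k)$, a $k$-weighted graph on $n\ge2$ vertices, and a decomposition of width $w\ge1$ for one of the four measures. It finds a tuple of maximum weight satisfying $\phi$, or reports that none exists, in time*
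$$2^{O(\Lambda(\phi))}\cdot M\cdot n .$$
*Here $M=\prod_i(m_i+2)^{O(1)}$, where the $m_i$ are the values in the size measurements. For rank-width there is an additional preprocessing time of $2^{O(w)}n^2$. In particular, if $d,r\ge1$ bound all thresholds and radii, the run time is*

- *$n^{O(dw|\phi|)}$ for mim-width,*
- *$(2wr)^{O(dw|\phi|)}Mn$ for tree-width and clique-width,*
- *$2^{O(dw(w+\log r)|\phi|)}Mn+2^{O(w)}n^2$ for rank-width.*

The general bounds of [3, Theorem 1.2] are $n^{O(dw|\phi|^2)}$ for mim-width, $2^{O(d(wr|\phi|)^2)}Mn^3$ for clique-width, and $2^{O(dw^4(r|\phi|)^2)}Mn^3$ for rank-width. For tree-width, [3] handles the full logic through rank-width, with an exponent quadratic in $w$ even for $r=1$.

### 1.3 Applications and relationship to other work

Theorem 1.1 applies to every problem expressed in [3]. For example, weighted Distance-$r$ Dominating Set and its connected and acyclic variants can be solved in time $2^{O(w^2)}r^{O(w)}n^2$ on rank-width $w$. Each fixed formula of radius one is evaluated in time $2^{O(w)}n$ on tree-width or clique-width $w$. Such bounds were known for individual connectivity problems [4, 7].

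Some entries of Table 1 have clear precedents. The entries $w\log(d+1)$ and $dw\log n$ are bounds on the neighbor equivalence of Bui-Xuan, Telle, and Vatshelle [10] that already appear in [3]. Our gain for mim-width comes from charging operators separately. The entry $w\log r$ uses the distance vectors familiar from algorithms for distance domination [9, 16]. The main new bounds are those for $d,r\ge2$ and those for rank-width at large radius.

Chakraborty, Ordyniak, and Siebertz [11] recently obtained meta-theorems for distance constraints in which the radius is not a parameter. They use more restrictive width measures.

### 1.4 Tightness of the results

The Exponential Time Hypothesis (ETH) has recently been claimed to be false (see [17]), and we do not use it. We use the *pw-ETH* of Lampis and Vasilakis [17]: 3-SAT cannot be solved in time $2^{o(\mathrm{pw})}n^{O(1)}$, given a path decomposition of the primal graph of width $\mathrm{pw}$. They show that it follows from $\mathsf{FPT}\neq\mathsf W[1]$. As in [17], little-$o$ bounds are effective.

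For mim-width we use a stronger form, which is implied by the pw-SETH discussed in [17]:

**(H)** There is $\eta>0$ such that the same problem cannot be solved in time $2^{\eta\cdot\mathrm{pw}}n^{O(1)}$.

**Theorem 1.2.** *For each of the four measures and all $k,d,r\ge1$ there is a DN sentence $\phi_{k,d,r}$ of length $O(k)$, without size measurements and with operators among $N_d^r,N_1^r,N_2^1,N_1^1$, such that the following hold.*

1. *Consider tree-width, clique-width or rank-width. Let $k,d,r$ be non-decreasing, possibly constant, functions of $w$, and put $L(w)=k\lambda(d,r)$. Suppose that $d=2^{o(w)}$, that $L(w+1)=O(L(w))$, and that $k,d,r$ are computable in time $L(w)^{O(1)}$. Under the pw-ETH, $\phi_{k,d,r}$ cannot be evaluated in time $2^{o(L(w))}n^{O(1)}$, given $w$ and a decomposition of width at most $w$.*
2. *Under (H), there is $\varepsilon>0$ such that for all fixed $k,d,r\ge 1$ and $w\ge8$ with $kdw\ge1/\varepsilon$, the sentence $\phi_{k,d,r}$ cannot be evaluated in time $O(n^{\varepsilon kdw})$, given a decomposition of mim-width at most $w$.*

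Thus every entry of Table 1 is optimal, and so is the linear dependence of the exponent on $|\phi|$. On tree-width, the operators $N_2^1$ and $N_1^2$ cost $2^{\Theta(w)}$, whereas $N_2^2$ costs $2^{\Theta(w\log w)}$. On rank-width, the threshold multiplies $w^2$ exactly when $r\ge2$.

Earlier lower bounds concern individual problems. They include SETH-based bounds for distance domination [9, 16], the exclusion of time $2^{o(w^2)}n^{O(1)}$ for rank-width [6, 18, 19], and the exclusion of time $n^{o(w/\log w)}$ for mim-width under ETH [1]. Ours concern worst-case formulas, and we do not determine the constants in the exponents. For the exponentially large thresholds excluded in part 1, we determine the index of the neighbor equivalence in Section 7.4.

### 1.5 Techniques

The central task is to count the ways in which a set on one side of a cut can look to an operator $N_d^r$. We treat the threshold as fault tolerance: a vertex sees $d$ members of a set if and only if it still sees one after any $d-1$ are deleted. A fault-tolerant greedy basis then describes the set by only $O(dw)$ pairs of a vector and a distance. The greedy rule and its analysis by sampling are adapted from work on fault-tolerant spanners by Bodwin and Patel [8] and by Petruschka, Sapir, and Tzalik [21].

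The algorithm builds one automaton over $\mathbb F_2$ for each atom. It combines the dynamic programming of [10], the parity argument of Cut&Count [14], and the weighted bases of the rank-based approach [5, 7]. The folklore labeling of a forest by depth modulo three replaces the width-specific treatment of acyclicity in [3, 5].

For the lower bounds, we build gadgets that store $\Omega(\lambda(d,r))$ bits in one set variable and can be read arbitrarily often at width $O(w)$. They let us simulate the dynamic program for 3-SAT on a path decomposition.

## 2 Preliminaries

**Graphs.** Graphs are simple and vertex-colored. We write $[k]=\{1,\dots,k\}$ and $\overline A=V(G)\setminus A$. A *$k$-weighted* graph has a weight $\omega(v,S)$ for each vertex $v$ and each $S\subseteq[k]$. The weight of $(B_1,\dots,B_k)$ is $\sum_v\omega(v,\{i:v\in B_i\})$. As in [3], we use the random access model with unit-cost arithmetic.

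**$(d,r)$-neighbor equivalence.** For $B\subseteq A$ and $v\in\overline A$, put
$$\mathrm{cnt}_B(v)=\min(d,|N^r(v)\cap B|).$$
Two subsets of $A$ are equivalent if they define the same function on $\overline A$. The number of classes, or *index*, is $\mathsf{nec}_{d,r}(A)$.

**Graph width measures.** A *layout* is a rooted binary tree whose leaves are the vertices of $G$. Let $V_x$ be the set of leaves below a node $x$. The sets $V_x$ and $\overline{V_x}$ are the *sides* of the layout. For the bipartite graph of edges between $A$ and $\overline A$, define:

- $\mathsf{mim}(A)$, the size of a largest induced matching;
- $\mathsf{rw}(A)$, the rank of its biadjacency matrix over $\mathbb F_2$;
- $\mathsf{bp}(A)$, the least number of bicliques that partition its edges.

These functions are symmetric in $A$ and $\overline A$, and $\mathsf{rw}(A)\le\mathsf{bp}(A)$. A decomposition of mim-width or rank-width $w$ is a layout on whose sides the corresponding function is at most $w$.

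A *labeled layout* also partitions each $V_x$ into $2^{O(w)}$ nonempty label classes. Vertices with the same label have the same neighbors outside $V_x$, and the label at a child determines the label at its parent. We store only the relabeling maps and the adjacencies between the labels of siblings. The following conversions are standard.

- For a clique-width expression, take its tree of unions and its labels. Each label contributes one biclique to a cut.
- For a tree decomposition, make it nice and attach each vertex where it is forgotten. Label forgotten vertices by their neighborhoods in the current bag. The edges of a cut split into stars centered in that bag.
- For rank-width, label vertices by their neighborhoods across the cut.

The first two take time $2^{O(w)}n$, on inputs of the usual length $w^{O(1)}n$, and give $\mathsf{bp}\le w+1$ on all sides. The third takes time $2^{O(w)}n^2$. In upper bounds for tree-width and clique-width we simply assume $\mathsf{bp}\le w$, which affects only constants.

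## 3 The index of the neighbor equivalence

Let $\mathsf{ms}(N,L)$ be the number of multisets of nonempty subsets of $[N]$ whose sizes sum to at most $L$.

**Lemma 3.1.** *For $N,L\ge1$, we have $\mathsf{ms}(N,L)\le e^{2L}\big(2+N/\ln(L+1)\big)^L$.*

*Proof.* Put $z=\min\{1/2,\ln(L+1)/N\}$. Since $(1-t)^{-1}\le e^{2t}$ for $0\le t\le1/2$,
$$\mathsf{ms}(N,L)\le z^{-L}\prod_{\emptyset\ne S\subseteq[N]}\frac1{1-z^{|S|}}\le z^{-L}e^{2((1+z)^N-1)}\le z^{-L}e^{2L}.\qquad\square$$

The next lemma covers both kinds of cuts that we need.

**Lemma 3.2.** *Let $\Omega\subseteq\mathbb F_2^w$, and let each vertex $v$ have a set $\pi(v)\subseteq\Omega$. Suppose that $a\in A$ and $b\in\overline A$ are adjacent if and only if $\langle x,y\rangle=1$ for some $x\in\pi(a)$ and $y\in\pi(b)$. Then*
$$\mathsf{nec}_{d,r}(A)\le\mathsf{ms}(r|\Omega|,3dw),$$
*and every class contains a set of size at most $3dw$.*

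*Proof.* A *token* is a pair $(x,t)\in\Omega\times\{0,\dots,r-1\}$. A vertex $u\in A$ *owns* it if some $a\in A$ has $x\in\pi(a)$ and $\mathrm{dist}(u,a)=t$. The token *reaches* $v\in\overline A$ if some $b\in\overline A$ and $y\in\pi(b)$ satisfy
$$\langle x,y\rangle=1\quad\text{and}\quad t+1+\mathrm{dist}(b,v)\le r.$$
Every path from $u$ to $v$ crosses the cut. Hence $\mathrm{dist}(u,v)\le r$ if and only if $u$ owns a token that reaches $v$.

Fix $B\subseteq A$. Process all triples $(u,x,t)$ in which $u\in B$ owns $(x,t)$, in order of non-decreasing $t$. *Keep* a triple if there is a witness $F\subseteq B\setminus\{u\}$ with $|F|\le d-1$ such that $x$ is not spanned by the vectors of the previously kept triples with owners outside $F$.

*The kept triples determine $\mathrm{cnt}_B$.* For $v\in\overline A$, let $K_v$ be the set of owners of kept triples whose token reaches $v$. Then $K_v\subseteq N^r(v)\cap B$. We claim that equality holds if $|K_v|<d$.

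Otherwise some $u\in B\setminus K_v$ owns a token $(x,t)$ that reaches $v$, say through $b$ and $y$. This triple was not kept, so $K_v$ was not a witness for it. Thus $x$ is a sum of vectors of earlier kept triples with owners outside $K_v$. One of these triples $(u',x',t')$ has $\langle x',y\rangle=1$. Since $t'\le t$, its token reaches $v$, contradicting $u'\notin K_v$.

Therefore $\mathrm{cnt}_B(v)=\min(d,|K_v|)$. In particular, the set of owners of kept triples is equivalent to $B$.

*At most $3dw$ triples are kept.* Fix a witness for each kept triple, and sample each vertex of $B$ independently with probability $1/d$. A kept triple *survives* if its owner is sampled and no member of its witness is. This has probability at least $\frac1d(1-\frac1d)^{d-1}\ge\frac1{3d}$, and probability one if $d=1$.

All survivors have sampled owners, so no survivor's owner lies in the witness of a survivor. Hence the vector of each survivor lies outside the span of the earlier survivors. There are at most $w$ survivors, and taking expectations proves the bound.

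Finally, list for each owner of a kept triple the set of its kept tokens. Whether a token reaches $v$ does not depend on $B$. So this multiset of sets determines every $|K_v|$, and its total size is at most $3dw$. $\square$

**Theorem 3.3.** *Every side $A$ of a decomposition of width $w$ satisfies $\mathsf{nec}_{d,r}(A)\le2^{O(\lambda(d,r))}$.*

*Proof.* **Mim-width.** The bound $\mathsf{nec}_{d,r}(A)\le n^{2d\cdot\mathsf{mim}(A)}$ is proved in [3, Section 2], using [2, 15].

**Tree-width and clique-width.** Let $(A_i,A'_i)$, $i\in[w]$, be bicliques partitioning the cut, with $A_i\subseteq A$. For $r=1$, the numbers $\min(d,|B\cap A_i|)$ determine $\mathrm{cnt}_B$. For $d=1$, the numbers $\min(r,\mathrm{dist}(B,A_i))$ do. This gives the bounds $(d+1)^w$ and $(r+1)^w$.

In general, let $\Omega$ consist of the unit vectors, and put $\pi(v)=\{e_i:v\in A_i\cup A_i'\}$. Lemmas 3.1 and 3.2 give
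$$\mathsf{nec}_{d,r}(A)\le\mathsf{ms}(rw,3dw)\le2^{O(dw(\gamma+\log r))}.$$

**Rank-width.** Choose vectors $x_v\in\mathbb F_2^w$ such that $a\in A$ and $b\in\overline A$ are adjacent exactly when $\langle x_a,x_b\rangle=1$. With $\pi(v)=\{x_v\}$ we get
$$\mathsf{nec}_{d,r}(A)\le\mathsf{ms}(r2^w,3dw)\le2^{O(dw(w+\log r))}.$$
This settles $r\ge2$.

For $r=1$, call $y\in\mathbb F_2^w$ *light* if fewer than $d$ vertices $a\in B$ have $\langle x_a,y\rangle=1$. Choose light vectors $y_1,\dots,y_w$, possibly zero, whose span $Y$ contains all light vectors. For $a\in B$, put $S_a=\{i:\langle x_a,y_i\rangle=1\}$. Then $\sum_a|S_a|<dw$, and $S_a$ determines $\langle x_a,y\rangle$ for all $y\in Y$. If $x_v\notin Y$, then $\mathrm{cnt}_B(v)=d$. So the $y_i$ and the multiset of nonempty sets $S_a$ determine $\mathrm{cnt}_B$. There are at most $2^{w^2}\mathsf{ms}(w,dw)\le2^{O(w^2+dw\gamma)}$ choices. $\square$

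## 4 Core logic

Let $\mathsf{rooted}(X,Z)$ say that every component of $G[X]$ meets $Z$. The *core atoms* are equalities between terms without neighborhood operators, together with
$$|X|\le m,\qquad Y=N_d^r(X),\qquad\mathsf{rooted}(X,Z),$$
where $X,Y,Z$ are variables.

**Lemma 4.1.** *An A&C DN formula $\phi(X_1,\dots,X_k)$ can be rewritten in polynomial time as $\exists X_{k+1}\cdots\exists X_h\,\psi$, where $\psi$ is a Boolean combination of core atoms of total length $O(|\phi|)$. Each operator of $\phi$ yields one atom with the same threshold and radius. Each size measurement yields at most two atoms, with values no larger than its own. All other atoms have $d\le2$, $r=1$ and $m\le1$.*

*Proof.* As in [3], replace vertex variables by singleton sets and express adjacency with $N_1^1$. Push negations to the atoms. A set $X$ is disconnected if and only if it has a nonempty proper subset $Z$ with $N_1^1(Z)\cap X\subseteq Z$. It contains a cycle if and only if it has a nonempty subset $Z\subseteq N_2^1(Z)$. It is connected if and only if $\mathsf{rooted}(X,Z)$ holds for some $Z$ with $|Z|\le1$.

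We claim that $G[X]$ is acyclic if and only if there are a set $Z$ with $\mathsf{rooted}(X,Z)$ and a partition of $X$ into independent sets $Y_0,Y_1,Y_2$ such that, with indices modulo three,
$$Y_i\cap N_2^1(Y_{i-1})=\emptyset\quad\text{and}\quad Z\cap Y_i\cap N_1^1(Y_{i-1})=\emptyset .$$
In a forest, let $Z$ contain one root per tree and partition the vertices by depth modulo three. Conversely, charge each edge between $Y_i$ and $Y_{i-1}$ to its end in $Y_i$. Every vertex is charged at most once, and vertices of $Z$ are never charged. Each component therefore has fewer edges than vertices, so it is a tree.

All four replacements are existential and have constant length once the argument is named by a variable. Name every subterm by a fresh variable, add the defining equalities as conjuncts, and move the quantifiers to the front. Inclusions and the remaining size measurements are Boolean combinations of core atoms. $\square$

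## 5 Toolkit for dynamic programming algorithms

Fix a layout and set variables $X_1,\dots,X_h$.

**Definition 5.1.** A *linear automaton* of dimension $K$ consists of:

- an $\mathbb F_2$-vector space $W_x$ of dimension at most $K$ for each node $x$;
- a vector $\iota_v(S)\in W_v$ for each leaf $v$ and each $S\subseteq[h]$;
- a bilinear map $\mu_x:W_y\times W_z\to W_x$ for each node $x$ with children $y,z$;
- a linear form $f$ on the space at the root.

A tuple $\tilde B=(B_1,\dots,B_h)$ defines vectors $\sigma_v(\tilde B)=\iota_v(\{i:v\in B_i\})$ and $\sigma_x(\tilde B)=\mu_x(\sigma_y(\tilde B),\sigma_z(\tilde B))$. It is *accepted* if $f$ maps the root vector to $1$.

The vector $\sigma_x(\tilde B)$ depends only on the restriction of $\tilde B$ to $V_x$.

**Lemma 5.2.** *Any Boolean combination of properties accepted by automata of dimensions $K_1,\dots,K_t\ge1$ is accepted by an automaton of dimension $\prod_j(K_j+1)$. If $\psi$ has an automaton of dimension $K$, then so does "the number of sets $X_h$ satisfying $\psi$ is odd". Both constructions take time polynomial in $2^h$ and the resulting dimension per node.*

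*Proof.* Add to each automaton a coordinate that equals $1$ at the leaves and is multiplied at internal nodes. Take the tensor product of the resulting automata. The product of any subset of the $t$ outputs is a linear form in the root tensor. Every Boolean function is a sum of such products over $\mathbb F_2$.

For the second statement, use the leaf vectors $\iota_v(S)+\iota_v(S\cup\{h\})$ for $S\subseteq[h-1]$. By bilinearity, the new root vector is the sum of the old ones over all choices of $X_h$. $\square$

**Lemma 5.3.** *Given an automaton of dimension $K$ on an $h$-weighted graph, one can find an accepted tuple of maximum weight, or report that none exists, in time $2^{O(h)}K^{O(1)}n$.*

*Proof.* The weight of a tuple over $V_x$ is summed over $V_x$ only. We compute a family $\mathcal B_x$ of at most $K$ such tuples with the following invariant: for every tuple $\tilde B$ over $V_x$, the vector $\sigma_x(\tilde B)$ is spanned by the vectors of those members of $\mathcal B_x$ that are at least as heavy as $\tilde B$.

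At a leaf, start with all $2^h$ tuples. At an internal node, start with all unions of a member of $\mathcal B_y$ and a member of $\mathcal B_z$. These satisfy the invariant, by bilinearity and additivity of weights. Scan them by non-increasing weight, and retain a tuple if its vector is independent of those retained before. This preserves the invariant.

At the root, $f$ takes value $1$ on an optimal tuple, and hence on some retained tuple that is at least as heavy. For each retained tuple we store only its vector, its weight and two pointers. The solution is recovered by following the pointers. $\square$

## 6 The algorithmic meta-theorem

Fix $d$ and $r$. A node $x$ with children $y,z$ partitions $V(G)$ into $V_y$, $V_z$ and $\overline{V_x}$. Any two of these parts form a *merge*, and their union is again a side. Starting from the singletons and the empty side, a bottom-up pass followed by a top-down pass produces all sides by $O(n)$ merges.

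For a merge $(A_1,A_2)$ and sets $B_i\subseteq A_i$, the class of $B_1\cup B_2$ depends only on the classes of $B_1$ and $B_2$. We denote this operation on classes by $\oplus$. To obtain linear time, we must tabulate it without computing all distances.

**Lemma 6.1.** *Let $\nu$ be the maximum of $\mathsf{nec}_{d,r}$ over all sides. The classes of all sides and the tables of $\oplus$ can be computed in time $(2^{\lambda(1,r)}\nu)^{O(1)}n$, given a labeled layout or a layout of mim-width $w$.*

*Proof.* We will mark a set $T_A\subseteq A$ of size $2^{O(\lambda(1,r))}$ in each side. Every $u\in A$ will have a *proxy* $u'\in T_A$ with $N^r(u)\cap\overline A=N^r(u')\cap\overline A$. We will also compute:

1. for each merge, proxies in $T_{A_1\cup A_2}$ for the vertices of $T_{A_1}\cup T_{A_2}$;
2. for each vertex $u$, the marked vertices of $\overline{\{u\}}$ within distance $r$ of $u$.

This suffices. Store the class of $B\subseteq A$ as the restriction of $\mathrm{cnt}_B$ to $T_{\overline A}$. Item 2 gives the classes over singletons. For a merge with third part $A_3$ and for $v\in T_{A_3}$,
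$$\mathrm{cnt}_{B_1\cup B_2}(v)=\min\big(d,\mathrm{cnt}_{B_1}(v)+\mathrm{cnt}_{B_2}(v)\big).$$
The summands can be read at the proxies of $v$ in $A_2\cup A_3$ and $A_1\cup A_3$. Trying all pairs of classes gives the table and the classes of the union.

For mim-width, take $T_A=A$ and compute all distances. Now suppose that the layout is labeled.

*Labels of all sides.* Label $v\notin V_x$ by the set of labels of $V_x$ adjacent to it. At most $2^{\mathsf{rw}(V_x)}$ such labels occur. In every merge, adjacency between the two parts now depends only on labels, and the label in a part determines the label in the union. The new labels and tables can be computed top-down in time $2^{O(w)}$ per node.

*Profiles.* The *profile* of $u\in A$ is the function on $\overline A$ given by
$$v\mapsto\min\{r,\ \mathrm{dist}_{G[A]}(u,N^1(v)\cap A)\}.$$
It depends on $v$ only through its label.

There are $2^{O(\lambda(1,r))}$ profiles. For a biclique partition, the profile is determined by the $w$ distances in $G[A]$ to the bicliques, capped at $r$. For rank-width, scan the vertices $a$ with $\mathrm{dist}_{G[A]}(u,a)<r$ by increasing distance. Record $x_a$ and its distance whenever $x_a$ is independent of the earlier vectors. The first neighbor of any $v\in\overline A$ in this scan is recorded. So the records determine the profile, and there are at most $(r2^w+1)^w$ possibilities.

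Suppose that $u,u'\in A$ have the same profile. Take a path of length at most $r$ from $u$ to $\overline A$, and let $b$ be its first vertex outside $A$. Its part before $b$ can be replaced by a path in $G[A]$ from $u'$ to a neighbor of $b$, without increasing the length. Hence $u'$ is a proxy of $u$, and the two have the same profile in every side containing $A$. We mark one vertex per profile. In a merge, it suffices to choose these from $T_{A_1}\cup T_{A_2}$.

*Computing profiles.* For each side $A$, we store the distances in $G[A]$ from every marked vertex and every label class to every label class. In a merge, a path in $G[A_1\cup A_2]$ splits into subpaths lying alternately in the two parts. Whether two subpaths can be joined by an edge depends only on the labels of their ends.

The distances in the union can therefore be found by a shortest-path computation that alternates between stored distances and edges between label classes. It uses $2^{O(\lambda(1,r))}$ nodes. It yields the new profiles of all vertices of $T_{A_1}\cup T_{A_2}$, and hence item 1. For item 2, a vertex of $\overline{\{u\}}$ is within distance $r$ of $u$ exactly when its profile is less than $r$ at $u$. $\square$

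**Lemma 6.2.** *Core atoms have linear automata of the following dimensions: $1$ for an equality without operators, $m+2$ for $|X|\le m$, $2^{O(\lambda(d,r))}$ for $Y=N_d^r(X)$, and $2^{O(\lambda(1,1))}$ for $\mathsf{rooted}(X,Z)$. Each can be built in time $n$ times a polynomial in $2^h$ and the stated bound.*

*Proof.* An equality is tested at each leaf, and the results are multiplied. A size measurement uses one basis vector for each value in $\{0,\dots,m+1\}$, with capped addition.

For $Y=N_d^r(X)$, a *state* at $x$ is a pair $(R_x,R'_x)$ of a class over $V_x$ and a class over $\overline{V_x}$. A *run* assigns a state to each node, subject to two conditions.

- At a leaf $v$, the class $R_v$ is that of $X\cap\{v\}$, and $v\in Y$ if and only if $R'_v$ has value $d$ at $v$.
- At a node $x$ with children $y,z$, we have $R_x=R_y\oplus R_z$, $R'_y=R_z\oplus R'_x$ and $R'_z=R_y\oplus R'_x$.

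There is only one class over the empty side. The equations therefore force $R_x$ and $R'_x$ to be the classes of $X\cap V_x$ and $X\setminus V_x$. So there is exactly one run if the atom holds, and none otherwise. Let $\sigma_x$ record, for each state at $x$, the parity of the number of runs on the subtree of $x$ with that state. This is bilinear in the vectors of the children, and $f$ sums the coordinates. The bounds follow from Theorem 3.3 and Lemma 6.1.

Finally, consider the pairs $(U,Y)$ with
$$U\subseteq X\setminus Z,\qquad Y=N_1^1(U),\qquad Y\cap X\subseteq U.$$
There are $2^c$ of them, where $c$ is the number of components of $G[X]$ that miss $Z$. This is odd exactly when $\mathsf{rooted}(X,Z)$ holds. Apply Lemma 5.2. $\square$

*Proof of Theorem 1.1.* Convert the decomposition as in Section 2. Rewrite $\phi$ by Lemma 4.1, and let the weights ignore the new variables. Since $\lambda(2,1)=O(\lambda(1,1))$, Lemmas 6.2 and 5.2 give an automaton for $\psi$ of dimension $2^{O(\Lambda(\phi))}\prod_i(m_i+3)^2$. Apply Lemma 5.3 with $h=O(|\phi|)$. The three special bounds follow from Table 1. For mim-width we may assume $m_i\le n+1$, so that $M\le n^{O(|\phi|)}$. $\square$

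## 7 Hardness of model checking

A *program* on $p$ bits is a sequence of $m$ instructions. Each instruction either overwrites one bit with a guessed value or checks a clause on at most three bits. The program is *feasible* if some execution, from some initial state, passes all checks.

A 3-CNF formula with a path decomposition of width $p-1$ yields an equivalent program of polynomial length. Sweep the decomposition, guess each variable into a free position when it is introduced, and check each clause at a bag containing its variables.

We split the bits into *registers* of $b$ bits. In step $t\in[m]$, the registers mentioned by the instruction form one *group*, and every other register forms a group by itself. An *option* for a group assigns to its registers values at times $t-1$ and $t$ that the instruction permits. A group has at most $2^{6b}$ options. The program is feasible if and only if one can choose an option for every step and group so that the choices agree on every register at every time.

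### 7.1 Memories

Our gadgets have *sources*, which a set variable can select, and *probes*, each of which *sees* some of the sources. We use two types.

**Hub type** ($r\ge2$). Let $\ell_1>\dots>\ell_q$ be the integers strictly between $r/4$ and $3r/4$. Then $q\ge\max(1,r/2-1)$, and $\ell_i+\ell_j\le r$ if and only if $i+j>q$. Sources and probes are vectors in $\{0,\dots,q\}^\delta$, where $\delta$ is the *dimension*. A probe $y$ sees a source $x$ if $x_i+y_i>q$ for some $i$.

To realize this in a graph, take $\delta$ hub vertices. A source or probe $x$ is a vertex joined to hub $i$ by a private path, or *leg*, of length $\ell_{x_i}$ whenever $x_i>0$.

**Matrix type.** Fix a 0/1 matrix. A probe is a column. A source is a set of rows, and must be a single row if $r=1$. A probe sees a source if it has a $1$ in one of these rows.

In the graph, a source has one pendant leg of length $r-1$ for each of its rows. A probe is adjacent to the ends of the legs in whose rows it has a $1$. For mim-width, the dimension is the size of a largest induced matching of the matrix. For rank-width, we use the inner product matrix of $\mathbb F_2^\delta$ and speak of *linear type* and dimension $\delta$.

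In both realizations, with any number of copies of each probe, a source is within distance $r$ of a probe exactly when it is seen. For hub type, a path between them consists of an even number of legs, and four legs are too long. For matrix type, the path must start with an entire leg of the source.

**Definition 7.1.** A *memory* with threshold $d'$ and $c$ *cells* of $b$ bits consists of a list of sources, sets of probes $P_1,\dots,P_c$, and a set of sources $X_\alpha$ for each $\alpha\in\{0,\dots,2^b-1\}^c$. The *count* of a probe on a set is the number of its members that the probe sees, capped at $d'$. We require that $X_\alpha$ and $X_\beta$ give the same counts on $P_i$ if and only if $\alpha_i=\beta_i$.

The *capacity* is $cb$. The *size* is $2^b$ plus the description length of the sources and probes.

Thus each value of cell $i$ prescribes counts on $P_i$, and different values prescribe different counts. In all our memories, the sources, probes and prescribed counts are computable in time polynomial in the size.

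### 7.2 The reduction

**Lemma 7.2.** *For all $k,d,r$ there is a sentence of length $O(k)$, with operators $N_d^r,N_1^r,N_1^1$, that has the following property. Take a memory of threshold at most $d$, dimension $\delta$, capacity $\kappa$ and size $S$, and a program of length $m$ on at most $k\kappa$ bits. In time $(mkdrS)^{O(1)}$ one can build a graph that satisfies the sentence if and only if the program is feasible, together with a decomposition of width at most $2\delta+6$.*

*For hub type, this holds for tree-width, clique-width and rank-width. For matrix type, it holds for the measure used to define the dimension.*

*Proof.* Index the registers by $(j,i)\in[k]\times[c]$. For each time $t\in\{0,\dots,m\}$, create a *bank*: a fresh realization of all sources, with hubs if needed. Color the sources $\mathbf S$.

For each step and group, create a vertex colored $\mathbf C$. Give it one neighbor colored $\mathbf O$ for each option.

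Suppose that an option assigns a value to register $(j,i)$ at time $t$. For each $v\in P_i$ and each $\ell\in[d']$, where $d'$ is the threshold of the memory, do the following.

- Attach a fresh copy of $v$ to bank $t$, and join it to the option vertex by a path of length $r$.
- Give the copy $d-\ell$ pendant paths of length $r$, with their far ends colored $\mathbf F$.
- Color the copy $\mathbf P_j$ if the value prescribes a count of at least $\ell$ for $v$, and $\mathbf Q_j$ otherwise.

With $T_j=N_d^r((X_j\cap\mathbf S)\cup\mathbf F)$, the sentence is
$$\exists X_1\cdots\exists X_k\quad\mathbf C\subseteq N_1^1\Big(\mathbf O\setminus N_1^r\Big(\bigcup_{j\in[k]}(\mathbf P_j\setminus T_j)\cup(\mathbf Q_j\cap T_j)\Big)\Big).$$

*Correctness.* A path from a source to a probe through an option vertex is longer than $r$. A probe copy is within distance $r$ of exactly its own $d-\ell$ vertices of $\mathbf F$. Hence it lies in $T_j$ if and only if it sees at least $\ell$ sources of $X_j$ in its bank. An option vertex is within distance $r$ of exactly its own probe copies.

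The sentence therefore says that every group has an option whose prescribed counts all hold. Since counts determine values, such options agree with each other. Conversely, given an execution, let $X_j$ equal $X_\alpha$ in bank $t$, where $\alpha_i$ is the value of register $(j,i)$ at time $t$.

*Width.* Deleting the banks leaves one tree for each step and group, rooted at its vertex in $\mathbf C$. Order the vertices as bank $0$, bank $1$, the trees of step $1$, bank $2$, the trees of step $2$, and so on. List the hubs of a bank first. List each tree, and each source with its legs, in depth-first preorder.

Consider a prefix of this order. At most one tree or source is partly listed. At most four of its listed vertices have unlisted neighbors within it, because a root-to-leaf path has at most three branching vertices. Every other crossing edge leaves one of the last two banks that have been started.

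For hub type, these other edges are incident with listed hubs. So at most $2\delta+4$ vertices of the prefix have neighbors outside it. This gives a path decomposition and a rank-width layout of width at most $2\delta+4$. It also gives a clique-width expression with two more labels, one for finished vertices and one for the new vertex.

For matrix type, each bank precedes all its probes. The crossing edges of one bank thus form a submatrix of the given matrix, with repeated rows and columns. Rank and induced matching size are subadditive over a partition of the edges, so the cut has value at most $2\delta+4$. $\square$

For tree-width at radius one, we use a direct construction.

**Lemma 7.3.** *For all $k,d$ there is a sentence of length $O(k)$, with operators $N_d^1,N_2^1,N_1^1$, such that feasibility of programs on $ku\lfloor\log(d+1)\rfloor$ bits reduces to evaluating it on graphs of tree-width and clique-width at most $4u+6$. The reduction takes time $(mkdu)^{O(1)}$ and supplies the decompositions.*

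*Proof.* Use registers $(j,i)\in[k]\times[u]$ of $\lfloor\log(d+1)\rfloor$ bits, so that values are at most $d$. Create the vertices in $\mathbf C$ and $\mathbf O$ as before. Create hubs $h_{t,i},h'_{t,i}$ for all times $t$ and all $i\in[u]$, colored $\mathbf H$ when $0<t<m$.

Suppose that an option in step $t$ gives register $(j,i)$ the old value $a$ and the new value $a'$. Give the option vertex $2d$ new neighbors colored $\mathbf P_j$, each adjacent to one hub. Join $a'$ of them to $h_{t,i}$, $d-a'$ to $h'_{t,i}$, $d-a$ to $h_{t-1,i}$, and $a$ to $h'_{t-1,i}$. Use the sentence
$$\exists X\quad X\subseteq\mathbf O\ \wedge\ \mathbf C\subseteq N_1^1(X)\setminus N_2^1(X)\ \wedge\bigwedge_{j\in[k]}\mathbf H\subseteq N_d^1(\mathbf P_j\cap N_1^1(X)).$$

It selects exactly one option per step and group. If one step writes $a'$ and the next reads $a$, the hubs between them require $a'+d-a\ge d$ and $d-a'+a\ge d$. This means $a=a'$. The width bound follows from the previous ordering, with the $2u$ hubs of each time as a bank. $\square$

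### 7.3 Memories of optimal capacity

**Lemma 7.4.** *Let $u,b\ge1$, and let $\gamma_u$ be $\gamma$ with $u$ in place of $w$. The following memories exist. Hub type and (e) require $r\ge2$, and (c)–(e) require $d\ge2$.*

| | type | threshold | dimension | capacity | size |
|---|---|---|---|---|---|
| (a) | hub | $1$ | $u$ | $\Theta(u\log r)$ | $(ur)^{O(1)}$ |
| (b) | linear | $1$ | $2u$ | $u^2$ | $2^{O(u)}$ |
| (c) | hub or linear | $d$ | $O(u+\log d)$ | $\Theta(du\gamma_u)$ | $2^{O(u+d\gamma_u)}$ |
| (d) | hub | $d$ | $O(u+\log d)$ | $\Theta(du\log r)$ | $(dr^u)^{O(1)}$ |
| (e) | linear | $d$ | $O(u+\log d)$ | $du^2$ | $(d2^{u^2})^{O(1)}$ |
| (f) | matrix (mim) | $d$ | $u$ | $dub$ | $(du2^b)^{O(1)}$ |

*Proof.* **(a)** Use $u$ cells of $\lfloor\log(q+1)\rfloor$ bits. Put $X_\alpha=\{\alpha_ie_i:i\in[u]\}$ and $P_i=\{ae_i:a\in[q]\}$. The probe $ae_i$ has count $1$ exactly when $a+\alpha_i>q$.

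**(b)** This is the encoding of Bergougnoux, Korhonen, and Nederlof [6]. View $\alpha$ as a $u\times u$ matrix over $\mathbb F_2$ whose columns are the cells. For each $j\in[u]$, let $X_\alpha$ contain the vector $(e_j,\text{row }j\text{ of }\alpha)$. Put $P_i=\{(y,e_i):y\in\mathbb F_2^u\}$. The probe $(y,e_i)$ has count $0$ exactly when $y$ is column $i$.

**(c)** Put $s=\lfloor\log d\rfloor-1$, and let $g$ be the least power of two with $g\ge2+u/(s+1)$. Use $u$ data coordinates and $g$ blocks of $2s+1$ coordinates. The dimension is $O(u+\log d)$. We describe 0/1 vectors, which are multiplied by $q$ for hub type.

There are $u$ cells, and cell $i$ stores a function $\alpha_i:\{0,1\}^s\to[g]$. The capacity is $u2^s\log g=\Theta(du\gamma_u)$. The set $X_\alpha$ has one source for each $(a,l)\in[g]\times\{0,1\}^s$. This source equals $(1,l,\bar l)$ in block $a$, where $\bar l$ is the bitwise complement, and is zero in the other blocks. Its data coordinate $i$ is $1$ exactly when $\alpha_i(l)=a$.

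Let $P_i$ consist of all vectors that equal $e_i$ on the data coordinates and are zero in all but at most one block. Put $D_i=\{(\alpha_i(l),l):l\in\{0,1\}^s\}$. The block part of a probe, taken alone, sees a set $Z\subseteq\{a\}\times\{0,1\}^s$ that does not depend on $\alpha$. The whole probe sees $Z\cup D_i$ for hub type and $Z\triangle D_i$ for linear type.

These sets have at most $2^{s+1}\le d$ members, so the counts are exact. They depend only on $\alpha_i$. Since $|D_i|=2^s$, they determine every $|Z\cap D_i|$.

It remains to show that the indicator functions of the sets $Z$ span all real functions on each $\{a\}\times\{0,1\}^s$. For hub type, the all-ones block part gives the whole set, and the complement of $(1,l,\bar l)$ gives the whole set except $(a,l)$. For linear type, $Z$ can be the support of any affine function of $l$, so the span contains all characters of $\mathbb F_2^s$. In both cases the counts determine $D_i$, and hence $\alpha_i$.

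**(d), (e)** A *tag family* is a list of sources and probes in which probe $l$ sees all sources except source $l$. In dimension $2s$ we have the following families.

- For hub type, pair the source $(x,q\mathbf 1-x)$ with the probe $(q\mathbf 1-x,x)$, for $x\in\{0,\dots,q\}^s$. This gives $(q+1)^s$ tags.
- For linear type, pair the set of unit vectors in the support of $(l,\bar l)$ with the probe $(\bar l,l)$, for $l\in\{0,1\}^s$. This gives $2^s$ tags.

Since $r\ge2$, several sources can be *fused* into one, by taking their coordinatewise maximum or the union of their rows. A probe sees the fused source exactly when it sees one of its constituents.

Start with memory (a) or (b), and add new coordinates carrying $d$ tags. For each tag $l$ and each content $\alpha$ of the old memory, fuse $X_\alpha$ and tag source $l$, padded with zeros, into a source $(l,\alpha)$. For each old probe $v$, concatenate it with tag probe $l$ to obtain a probe $(l,v)$.

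On the set $\{(l,\alpha^l):l\in[d]\}$, the probe $(l,v)$ has count $d-1$ plus the old count of $v$ on $X_{\alpha^l}$. We therefore obtain $d$ cells, each holding an entire content of the old memory.

**(f)** Index rows and columns by $[u]\times\{0,\dots,d2^b-1\}$. The probe $(i,y)$ sees the source $(i',x)$ if $i=i'$ and $x\le y$. An induced matching uses at most one edge for each $i$.

The cells are the pairs $(i,l)$ with $i\in[u]$ and $0\le l<d$. Let $X_\alpha$ consist of the sources $(i,l2^b+\alpha_{i,l})$. The probes of cell $(i,l)$ are $(i,l2^b+y)$ for $0\le y<2^b$. Such a probe has count $l$ if $y<\alpha_{i,l}$, and count $l+1$ otherwise. $\square$

*Proof of Theorem 1.2.* Use the sentence of Lemma 7.3 for tree-width and clique-width with $r=1$, and that of Lemma 7.2 otherwise.

**Part 1.** Put $u=\lfloor w/C\rfloor$ for a sufficiently large constant $C$. Since $\log d=o(w)$, all constructions have width at most $w$ when $w$ is large. By monotonicity, $d$ is either bounded or tends to infinity. Choose a construction for the largest summand of $\lambda=\lambda(d,r)$:

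- for $w\log(d+1)$, use Lemma 7.3;
- for $dw\gamma$ with $d\ge2$, use (c), of linear type for rank-width and of hub type otherwise;
- for $w\log r$ or $w^2$, use (a) or (b), respectively;
- for $dw\log r$ or $dw^2$, use (a) or (b) if $d$ is bounded, and (d) or (e) otherwise.

For rank-width with $d=r=1$ we have $\lambda=\Theta(w^2)$, and we use (b).

In each case the number of bits stored per index $j\in[k]$ is at least $\beta\lambda$, for a constant $\beta>0$. The size of the memory is $2^{o(\lambda)}$. For (c), this uses $d\gamma\ge d\log(1+w/d)\ge\log(1+w)$. For (d) and (e), it uses $d\to\infty$. Also $kdrw=2^{o(L(w))}$.

Given a program on $p$ bits, choose the least sufficiently large $w$ with $\beta L(w)\ge p$. Then $L(w)=O(p)$, and $w$ tends to infinity with $p$. The reduction takes time $2^{o(p)}m^{O(1)}$, which also bounds the size of the graph. An algorithm with run time $2^{o(L(w))}n^{O(1)}$ would decide feasibility in time $2^{o(p)}m^{O(1)}$, contradicting the pw-ETH.

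**Part 2.** Use (f) with $u=\lfloor(w-6)/2\rfloor\ge w/9$ and $b=\lceil p/(kdu)\rceil$. For fixed $k,d,r,w$, the time of the reduction and the size of the graph are $O((m2^b)^C)$, where $C$ is an absolute constant. Since $\varepsilon kdw\ge1$, an algorithm with run time $O(n^{\varepsilon kdw})$ would decide feasibility in time $2^{9C\varepsilon p}m^{O(1)}$. For $\varepsilon=\eta/(9C)$, this contradicts (H). $\square$

### 7.4 Exponentially large thresholds

Some restriction on $d$ in Theorem 1.2(1) is necessary, because the index is polynomial in $d$ for fixed $w$ and $r$. We finish by determining it for all thresholds, without complexity assumptions.

For tree-width and clique-width at $r=1$, the bound $(d+1)^{\Theta(w)}$ is attained for every $d$ by $\Theta(w)$ stars with $d$ leaves each. For the other cases, put
$$\theta=\begin{cases}w\log r&\text{for tree-width and clique-width, } r\ge2,\\ w&\text{for rank-width, } r\le2,\\ w^2+w\log r&\text{for rank-width, } r\ge3.\end{cases}$$

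**Proposition 7.5.** *There is $\varepsilon>0$ such that, for all sufficiently large $w$, the maximum of $\log\mathsf{nec}_{d,r}(A)$ over sides of decompositions of width at most $w$ is $\Theta(\lambda(d,r))$ if $d\le2^{\varepsilon\theta}$, and $2^{\Theta(\theta)}\log d$ otherwise.*

*Proof.* **Upper bounds.** The first is Theorem 3.3. For the second, we use a rank argument of Oum, Sæther, and Vatshelle [20]. Consider the 0/1 matrix that records whether $a\in A$ and $v\in\overline A$ are within distance $r$.

Its real rank $R$ is $2^{O(\theta)}$. Indeed, it has at most $\mathsf{nec}_{1,r}(A)$ distinct rows, and at most $2^w$ if $r=1$. This leaves rank-width with $r=2$. There, $\mathrm{dist}(a,v)>2$ if and only if $v$ has no neighbor in $N[a]\cap A$ and $a$ has no neighbor in $N[v]\cap\overline A$, where $N[\cdot]$ is the closed neighborhood. The first condition defines a matrix with at most $2^w$ distinct columns, and the second one with at most $2^w$ distinct rows. Their entrywise product has rank at most $4^w$, so $R\le4^w+1$.

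By Lemma 3.2, each class contains a set of size at most $3dw$. The sum of its rows is determined by its entries in $R$ fixed columns. Hence the index is at most $(3dw+1)^R$.

**Lower bounds.** Realize one bank and one copy of each probe, ordered as in Lemma 7.2. Some side contains all sources and no probe. The sets $X_\alpha$ are pairwise inequivalent over it, so the capacity is a lower bound on $\log\mathsf{nec}_{d,r}$. Take $u=\lfloor w/C\rfloor$ as before.

For $r\ge2$, there are $2^{\Omega(\theta)}$ tags in dimension $2u$. The families in Lemma 7.4 suffice, except for rank-width with $r\ge3$ and $\log r<w$. In that case, allow probes to be sets of columns, realized by legs of length one, and shorten the legs of sources by one. For each $u$-dimensional subspace $U\subseteq\mathbb F_2^{2u}$, pair a source that is a basis of $U$ with a probe that is a basis of $U^\perp$. This gives at least $2^{u^2}$ tags. Construction (e) works with these tags if probes are combined by taking the union of their zero-padded columns.

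Let $d\le2^{\varepsilon\theta}$. If $\log d\le u$, Lemma 7.4 gives capacity $\Omega(\lambda)$. Otherwise $\gamma=O(1)$, and $r\ge2$ when $\varepsilon$ is small. Then (d) or (e), with the tags above, gives capacity $\Omega(\lambda)$.

Let $d>2^{\varepsilon\theta}$, and put $b=\lfloor\frac12\log d\rfloor$. For $r\ge2$, take $c+1$ tags, where $c=2^{\Omega(\theta)}$ and $c\le\sqrt d$. Select $\alpha_l$ copies of tag source $l$ for each $l\in[c]$, and fill up to exactly $d$ sources with copies of the last tag. Probe $l$ has count $d-\alpha_l$, so the capacity is $cb$.

For rank-width with $r=1$, put $s=\min(u,\lfloor\frac14\log d\rfloor)$, and use one cell for each nonzero $y\in\mathbb F_2^s$. For each such $y$, select $\alpha_y$ copies of every $x$ with $\langle x,y\rangle=1$, and $2^b-\alpha_y$ copies of every other $x$. The probe $y$ has count
$$2^{s-1}\alpha_y+(2^s-2)2^{s-2+b}\le d.$$
The capacity is $(2^s-1)b=2^{\Omega(\theta)}\log d$. $\square$

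The cost of an operator in Section 6 is polynomial in the index and in $2^{\lambda(1,r)}$. So, in the cases where $\theta$ is defined, $\lambda(d,r)$ may also be replaced by $2^{O(\theta)}\log(d+1)$ in Theorem 1.1.
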